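\documentclass{elsart}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Simulating spin systems with the random numbers of a few sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardwired Monte Carlo simulations of spin systems are limited by the supply of random numbers: the FPGA engine of IANUS spends 32 random bits on each spin update. We describe a reversible engine for the same models that needs $O(N)$ random bits for an \emph{entire} equilibrium simulation of $N$ spins, thermalization included, for run lengths $T$ up to order $2^{N/\log_2 N}$. This is optimal up to a constant factor, and improves on the order $N\log T$ of microcanonical simulated annealing. The engine uses $O(1)$ gates per update and $O(1)$ bits of memory per spin, for any precision up to $\sqrt N$ bits. For every positive temperature and every disorder sample, we prove that all time averages have the variance of the Heat Bath algorithm within a factor $e^{\pm\eps}$, and that all bounded multi-time correlations agree within $\eps$. No assumption on a pseudo-random generator is made. The results are mathematical, and we report no hardware measurements.
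\end{abstract}
\end{frontmatter}

\section{Introduction}

Spin glasses relax so slowly that one sample may require billions of Monte Carlo sweeps. The spins of an update fit in a few bits, so in dedicated hardware much of the effort goes into the random number that drives it. Belletti et al.\ \cite{ianus} reached 16 ps per spin with 1024 update cells on one FPGA of the IANUS computer. Each cell receives a 32-bit pseudo-random number per clock cycle, and the logic that produces these numbers limits the number of cells. The quality of the numbers must be taken on trust, and generators have failed in this very application \cite{flw}.

Later FPGA machines \cite{janus2,pbit} and GPU codes \cite{lulli} are faster, but the bottleneck persists \cite{micsa}. It has been attacked in three ways. First, the acceptance decisions can be generated from fewer bits \cite{daemon,draper}. This saves a constant factor only, since a trajectory of $N$ spins over $T$ steps has entropy of order $NT$.

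Second, there are generators that provably fool every computation with $O(N)$ memory. They need $O(N\log T)$ random bits \cite{nisan}. Refinements save at most a factor $\log N$, and reach $O(N)$ when $T$ is polynomial in $N$ \cite{nz,armoni}.

Third, the dynamics can be made invertible, so that it preserves equilibrium whatever numbers drive it. This idea underlies Creutz's demons \cite{creutz} and the methods of Murray and Elliott \cite{murray} and Neal \cite{neal}, which come without a bound on correlation times when randomness is scarce. For spin glasses the state of the art in this line is the microcanonical simulated annealing (MicSA) of Bernaschi et al.\ \cite{micsa}. It redraws a few demons per spin at times $1,2,4,\dots$, and so uses of order $N\log T$ bits. Its agreement with the canonical dynamics, after a rescaling of time, is a numerical finding.

Here we reduce the total to the optimal $O(N)$ bits, keep a constant cost per update, and prove that the error bars are those of Heat Bath. Table \ref{tab:comp} gives the comparison. The gain is in random bits, in the dependence on precision and in rigor. We do not claim a shorter wall-clock time per spin than present machines achieve.

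\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Method & Random bits & What is guaranteed\\
\hline\hline
IANUS \cite{ianus} & $16NT$ & trajectory, if bits are ideal\\
Frugal samplers \cite{daemon,draper} & $\Theta(NT)$ & trajectory\\
General generators \cite{nisan} & $O(N\log T)$ & law of the final output\\
MicSA \cite{micsa} & $\Theta(N\log T)$ & stationarity\\
This work & $O(N)$ & stationarity, error bars,\\
 & & correlations, thermalization\\
\hline
\end{tabular}
\caption{Random bits for $T$ half-sweeps of $N$ spins. The third row improves to $O(N)$ for $T$ polynomial in $N$ \cite{nz}. The last holds up to $T\sim2^{N/\log_2N}$.}
\label{tab:comp}
\end{center}
\end{table}

Several ingredients are borrowed. The auxiliary variables on the bonds are those of Edwards and Sokal \cite{es}, and viewing an update as a permutation is due to Neal \cite{neal}. Our generator is that of Impagliazzo, Nisan and Wigderson \cite{inw}, in the form of Rozenman and Vadhan \cite{rv}. That it and related expander walks drive permutations accurately, on a state space of any size, was shown in \cite{hpv,gv,sv}. Our main new ingredient is a hierarchy of registers on folded copies of the lattice. It turns the Gibbs distribution at any temperature into a uniform one, and the update into a permutation, at constant cost per spin. We then derive relative bounds on all error bars and a bound on the thermalization time.

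Section 2 fixes the models and the reference algorithm. Section 3 builds the engine. Section 4 proves its properties and the matching lower bound, and applies them to the two benchmarks of \cite{ianus}. Section 5 concludes.

\section{Monte Carlo simulations of spin systems}

\subsection{Models}

We take a periodic lattice of $N=L^D$ sites, with $L\ge4$ even, and spins with $q\ge2$ states. The Gibbs distribution is
\begin{equation}
\pi(s)\propto e^{-\beta H(s)},\qquad \beta H(s)=\mathrm{const}+\sum_e E_e(s).
\end{equation}
The term $E_e$ is any function of the two spins on bond $e$, with values in a finite set $\mathcal E\subset[0,E_{\max}]$. It may differ from bond to bond, and a site term can be absorbed in an adjacent bond. This covers all the models of \cite{ianus}: the Edwards--Anderson (EA) spin glass, the random field Ising model, the diluted antiferromagnet and the glassy Potts model. Two replicas form one model with $q^2$ states, so overlaps are ordinary observables.

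We fix a tolerance $0<\eps\le1$ and a precision of $w$ bits, $1\le w\le\sqrt N$. The constants in $O(\cdot)$ depend only on $D$, $q$, $|\mathcal E|$, $E_{\max}$ and $\eps$. They do not depend on $L$, $w$, the sample or the length of the run. Work is counted in evaluations of two-input gates. Numerical constants are computed beforehand, as are the look-up tables of \cite{ianus}.

\subsection{Algorithms}

Color the sites as a checkerboard, and call a half-sweep a \emph{step}. The \emph{Heat Bath chain} of a distribution redraws the black spins given the white ones at odd steps, and the white given the black at even steps.

A finite machine has finite precision. Ours samples a distribution $\pi_w$ with
\begin{equation}\label{eq:prec}
\bigl|\ln\bigl(\pi_w(s)/\pi(s)\bigr)\bigr|\le2^{-w}\quad\text{for every configuration }s.
\end{equation}
Our reference algorithm, denoted HB, is the Heat Bath chain of $\pi_w$ started in equilibrium. By (\ref{eq:prec}), the conditional probabilities of $\pi_w$ and $\pi$ agree within a factor $\exp(\pm2^{1-w})$. Hence every trajectory of $T$ steps has the same probability under HB and under the exact algorithm, within a factor $\exp(\pm(2T+1)2^{-w})$.

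\section{Hardware implementation}

\subsection{Parallelism}

Precise arithmetic is affordable only if many sites share it. We therefore need a hierarchy of blocks that both the black and the white update respect. Cubic blocks of bonds fail, because sites on their faces couple different blocks. We fold the lattice instead.

Let $G_0$ be the lattice, with coordinates $0,\dots,L-1$. For $k\ge1$ let $\ell_k=\lceil L/2^k\rceil$, and let $G_k$ be the open grid $\{0,\dots,\ell_k\}^D$. We call its vertices \emph{nodes} and its edges \emph{links} of level $k$. The map
\begin{equation}
x\mapsto\min(x,\,2\ell_k-x),
\end{equation}
applied to each coordinate, sends $G_{k-1}$ onto $G_k$. It takes links to links and preserves colors. The preimages of a node or link are its \emph{children}, and there are at most $2^D$ of them. At most $2D$ links meet at a node.

Put $K_0=\lceil\log_2L\rceil$. For $k\le K_0$, $G_k$ has $O(N2^{-Dk})$ links. For $k\ge K_0$ it is the unit hypercube, and further folds are the identity. We stop at level $K=K_0+w$.

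Each link has exactly one black end, and the black end of its parent is the parent of that end. If we attach each link to its black end, the subtrees below different black nodes of one level are therefore disjoint. With the white spins fixed, they can be processed independently. The same holds with the colors exchanged.

\subsection{Algorithm implementation}

We describe first the memory, and then the update cells. Let $b$ be the least integer such that
\begin{equation}\label{eq:b}
D\,2^{D+5-b}\le\eps/12 .
\end{equation}
Put $\theta_k=2^{-b-k}$, $b_0=b+\lceil E_{\max}/\ln2\rceil$, and $b_k=b+k$ for $k\ge1$.

Each link $a$ of level $k$ carries a register $u_a$ of $b_k$ bits, restricted to
\begin{equation}\label{eq:allowed}
0\le u_a<M_a(s).
\end{equation}
The capacity $M_a$ depends only on the spins at the ends of the bonds below $a$. Let $\Omega$ be the set of states $\omega=(s,u)$ that obey (\ref{eq:allowed}). The uniform distribution on $\Omega$ has spin marginal
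\begin{equation}
\pi_w(s)\propto\prod_aM_a(s).
\end{equation}

Each level corrects the rounding error $x_a$ left by the levels below it, much as in the succinct data structures of \cite{patrascu}. For a bond we set
\begin{equation}
M_e=\lceil2^{b_0}e^{-E_e}\rceil,\qquad x_e=E_e+\ln(M_e/2^{b_0}).
\end{equation}
For a link $a$ of level $k\ge1$, let $y_a$ be the sum of the errors of its children. Let $\hat y_a$ be a rounded value, specified below, with $y_a-\theta_k\le\hat y_a\le y_a$. Let $j_a$ be the largest integer $j\in[1,2^{D+3}]$ with $-\ln(1-j\theta_k)\le\hat y_a$, or $0$ if there is none. We set
\begin{equation}\label{eq:cap}
M_a=2^{b_k}-j_a,\qquad x_a=y_a+\ln(1-j_a\theta_k).
\end{equation}

Unwinding (\ref{eq:cap}) writes $y_a$ as a sum of at most $2^{Dk+1}$ terms: one $x_e$ for each bond below $a$, and one logarithm for each intermediate link. We define $\hat y_a$ by rounding every term down to a multiple of $\theta_k2^{-Dk-1}$ if $k\le K_0$, and of $\theta_K2^{-DK-1}$ otherwise. This has the required accuracy.

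\begin{lem}\label{lem:weights}
The distribution $\pi_w$ satisfies (\ref{eq:prec}).
\end{lem}

\begin{pf}
We show by induction that $0\le x_a\le4\theta_k$ at level $k$. For a bond, $0\le x_e\le e^{E_e}2^{-b_0}\le\theta_0$. At level $k\ge1$ the hypothesis gives $0\le y_a\le2^{D+3}\theta_k$, and the choice of $j_a$ gives $x_a\ge0$. Moreover
\[
\hat y_a<-\ln\bigl(1-(j_a+1)\theta_k\bigr).
\]
This follows from maximality if $j_a<2^{D+3}$, and from the bound on $y_a$ otherwise. Since $(j_a+1)\theta_k\le1/2$ by (\ref{eq:b}),
\[
x_a\le\theta_k+\ln\frac{1-j_a\theta_k}{1-(j_a+1)\theta_k}\le3\theta_k .
\]
Now let $X(s)$ be the sum of $x_a$ over the $D2^{D-1}$ links of level $K$. Then $0\le X\le2^{-w}$. Summing (\ref{eq:cap}) over all levels gives $\prod_aM_a(s)\propto e^{-\beta H(s)+X(s)}$, and (\ref{eq:prec}) follows on normalizing. \qed
\end{pf}

We turn to the black update. The white one is identical. Fix the white spins. For a black node $v$, let $\Omega_v$ be the set of allowed values of all spins and registers in its subtree, including the links at $v$. We define an involution $U_v$ of $\Omega_v$, controlled by driving bits. Different nodes read different bits.

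\emph{Sites.} At level $0$, $\Omega_v$ has
\[
Z=\sum_{s_v}\prod_{e\ni v}M_e\le q\,2^{2Db_0}
\]
elements. The cell computes the lexicographic rank $z$ of the current element. It reads an integer $r_v$ of $n_c=2Db_0+\lceil\log_2q\rceil+b$ bits, and outputs the element of rank $(r_v-z)\bmod Z$.

\emph{Higher nodes.} At level $k\ge1$ the cell makes a proposal. It applies $U_{v'}$ to each child $v'$, and XORs each register $u_a$, $a\ni v$, with $b_k$ driving bits. If the result obeys (\ref{eq:allowed}), it is kept. Otherwise the whole subtree stays as it was.

The proposal is an involution of a set containing $\Omega_v$. The rule keeps the exchanges inside $\Omega_v$ and cancels the others, so $U_v$ is an involution too. Applying $U_v$ to all black nodes of level $K$ defines a permutation $U_r$ of $\Omega$ for each string $r$ of driving bits.

To see what $U_r$ does on average, let the \emph{ideal black step} replace $\omega$ by a uniform element of $\Omega$ with the same white spins. On the spins this is exactly a step of HB. On functions it is an orthogonal projection $\Pi_1$. The ideal white step is $\Pi_2$.

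We say that $\tilde A$ is a \emph{$\lambda$-approximation} of an orthogonal projection $A$ if
\[
\tilde A=A+(1-A)\Delta(1-A),\qquad\|\Delta\|\le\lambda .
\]
Suppose $A$ averages over the classes of a partition. Then a symmetric stochastic matrix that acts within each class is a $\lambda$-approximation, provided its norm on the zero-sum functions of each class is at most $\lambda$.

\begin{lem}\label{lem:cell}
The average of $U_r$ over uniform $r$ is an $(\eps/12)$-approximation of $\Pi_1$. The state $\omega$ and the string $r$ have $O(N)$ bits, and a circuit of $O(N)$ gates computes $U_r\omega$.
\end{lem}

\begin{pf}
Let $\bar U_v$ be the average of the permutation matrix of $U_v$. It is symmetric and stochastic. Let $\lambda(v)$ be its norm on zero-sum functions. At level $0$ each entry is within $2^{-n_c}$ of $1/Z$, so $\lambda(v)\le Z2^{-n_c}\le2^{-b}$.

At level $k\ge1$ the proposal acts on the product $Y$ of the sets $\Omega_{v'}$ and of the unrestricted registers at $v$. Its average $B$ is the tensor product of the $\bar U_{v'}$ with a uniform redraw of those registers. So $B$ has norm at most $\max_{v'}\lambda(v')$ on zero-sum functions on $Y$.

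The matrix $\bar U_v$ is the submatrix of $B$ on $\Omega_v$, plus the diagonal matrix of rejection probabilities. Whatever the children do, each proposed register is uniform, and violates (\ref{eq:allowed}) with probability at most $2^{D+3}\theta_k$. The diagonal entries are thus at most $D2^{D+4}\theta_k$. A zero-sum function on $\Omega_v$, extended by zero, has zero sum on $Y$. Therefore
\[
\lambda(v)\le\max_{v'}\lambda(v')+D2^{D+4}\theta_k .
\]
Summing over levels gives $\lambda(v)\le(1+D2^{D+4})2^{-b}\le\eps/12$. The states with given white spins form the product of the $\Omega_v$ of level $K$, and the tensor product of the $\bar U_v$ obeys the same bound.

The number of bits is
\[
O\Bigl(\sum_{k\le K_0}(k+1)N2^{-Dk}+K^2\Bigr)=O(N),
\]
because $w\le\sqrt N$. A cell of level $0$ has $O(1)$ gates.

For $1\le k\le K_0$, the terms of $y_a$ take only $O(k)$ distinct values. The link records how often each occurs, in $O(k)$ counters of $O(k)$ bits, obtained from the counters and the numbers $j$ of its children. Then $\hat y_a$ and $j_a$ cost $O(k^3)$ gates, and $\sum_kk^3N2^{-Dk}=O(N)$.

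For $k>K_0$ the rounding unit is fixed, so the link records $\hat y_a$ itself, in $O(K)$ bits. The first such value costs $O(K_0^2K)$ gates, and each later one a single addition. These levels cost $O(K_0^2K+K^2)=O(N)$.

An upward pass computes the records for the old state and for the proposal. Each node passes to its parent the old record and the record resulting from its decision. A downward pass then writes a new value exactly when its own node and all its ancestors have accepted. The total is $O(N)$ gates. \qed
\end{pf}

The circuit updates all sites of one color at once, with a depth polynomial in $w+\log N$.

\subsection{Random numbers}

The driving strings come from a generator built of adders. Split a word of even length $n$ into two integers $x,y$ modulo $2^{n/2}$. A \emph{move}, selected by a label of three bits, applies one of the eight permutations
\begin{equation}\label{eq:moves}
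(x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1)).
\end{equation}
It costs $O(n)$ gates. We use one external result, the Margulis--Gabber--Galil theorem \cite{gg}, in the form of \cite[Theorem 8.2]{hlw}: \emph{for every modulus, the average of these eight permutation matrices has norm at most $5\sqrt2/8$ on zero-sum functions.}

Let $m_j$ be the least even integer with
\begin{equation}
(5\sqrt2/8)^{m_j}\le\lambda_j:=\frac{\eps}{12(j+1)^2}.
\end{equation}
Then $m_j=O(\log(j+2))$. A sequence of $m_j$ moves with independent uniform labels is a $\lambda_j$-approximation of a full redraw of the word.

Choose a period $p=2^P$, with $1\le P\le N/\log_2N$. The generator has registers $R_0,\dots,R_P$. The first holds the driving string, padded to even length. For $j<P$, the register $R_{j+1}$ holds $m_j$ labels. Step $t=1,2,\dots$ of the engine is as follows.

\begin{enumerate}
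\item Apply $U_{R_0}$ to $\omega$, for the color whose turn it is.
\item If $p$ does not divide $t$, let $2^j$ be the largest power of two that does. Apply to the concatenated word $(R_0,\dots,R_j)$ the $m_j$ moves listed in $R_{j+1}$.
\item If $p$ divides $t$, apply $2m_0$ moves with fresh random labels to $(R_0,\dots,R_P)$.
\end{enumerate}

Only the third item reads random bits.

\section{Performance}

\subsection{Equilibrium dynamics}

\begin{thm}\label{thm:main}
For every model of Section 2 the engine has the following properties.

(a) Its state has $O(N)$ bits. Its first $T$ steps cost $O(NT)$ gate evaluations. It reads $O(1)$ random bits once every $p$ steps.

(b) For every value of those bits, each step permutes the allowed states. The uniform distribution on them is stationary, with spin marginal $\pi_w$.

Start the engine from this distribution, and let $T$ be arbitrary.

(c) For all real functions $f_0,\dots,f_T$ of the spins, $S=\sum_tf_t(s(t))$ has the same mean as under HB, and
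\[
e^{-\eps}\,\Var_{\rm HB}S\le\Var\,S\le e^{\eps}\,\Var_{\rm HB}S .
\]

(d) For all complex functions $g_0,\dots,g_T$ of the spins with $|g_t|\le1$,
\[
\Bigl|\Ex\prod_tg_t(s(t))-\Ex_{\rm HB}\prod_tg_t(s(t))\Bigr|\le\eps .
\]
\end{thm}

By (c), the error bar of every observable is preserved, and with it the integrated autocorrelation time, however long that time is. Part (d) covers correlation functions of any order, the distribution functions of first-passage times and the characteristic functions of time averages. Time is not rescaled.

The proof rests on a perturbation estimate that does not deteriorate with the number of steps. It is a variant of the product estimates of \cite{hpv,gv,sv}, from which its second assertion is known up to the constant. We add source terms to control variances.

Given contractions $A_1,\dots,A_n$ of a Hilbert space and vectors $f_0,\dots,f_n$, put $\psi_0=f_0$, $\psi_i=A_i\psi_{i-1}+f_i$ and
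\begin{equation}\label{eq:V}
V=\|\psi_n\|^2+\sum_{i=1}^n\bigl(\|\psi_{i-1}\|^2-\|A_i\psi_{i-1}\|^2\bigr).
\end{equation}

\begin{lem}\label{lem:pert}
Let $\lambda<1$. Suppose that for each $i$ either $\tilde A_i=A_i$, or $A_i$ is an orthogonal projection and $\tilde A_i$ is a $\lambda$-approximation of it. Define $\tilde\psi_i$ and $\tilde V$ from the $\tilde A_i$ and the same $f_i$. Then
\[
\frac{1-\lambda}{1+\lambda}V\le\tilde V\le\frac{1+\lambda}{1-\lambda}V,\qquad
\|\tilde A_n\cdots\tilde A_1-A_n\cdots A_1\|\le\frac{\lambda}{\sqrt{1-\lambda^2}} .
\]
\end{lem}

\begin{pf}
The right side of (\ref{eq:V}), with the unperturbed $A_i$, is a nonnegative quadratic form in an arbitrary sequence $\psi$. Its square root $\nu(\psi)$ is a seminorm. Put
\[
\xi_i=(\tilde A_i-A_i)\tilde\psi_{i-1},\qquad \sigma^2=\sum_i\|\xi_i\|^2,\qquad \mu=\nu(\tilde\psi).
\]
Each $\xi_i$ is orthogonal to the range of $A_i$, and
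\[
\|\xi_i\|^2\le\lambda^2\bigl(\|\tilde\psi_{i-1}\|^2-\|A_i\tilde\psi_{i-1}\|^2\bigr).
\]
Hence $\tilde V=\mu^2-\sigma^2$ and $\sigma\le\lambda\mu$.

The difference $\zeta=\tilde\psi-\psi$ satisfies $\zeta_0=0$ and $\zeta_i=A_i\zeta_{i-1}+\xi_i$. So $\|\zeta_i\|^2=\|A_i\zeta_{i-1}\|^2+\|\xi_i\|^2$, and summing over $i$ gives $\nu(\zeta)=\sigma$. By the triangle inequality,
\[
(\mu-\sigma)^2\le V\le(\mu+\sigma)^2 .
\]
Together with $\tilde V=(\mu-\sigma)(\mu+\sigma)$ and $\sigma\le\lambda\mu$, this gives the first assertion.

For the second take $f_1=\dots=f_n=0$. Then $\tilde V=\|f_0\|^2$ by telescoping, and $\|\zeta_n\|^2\le\sigma^2\le\lambda^2\tilde V/(1-\lambda^2)$. \qed
\end{pf}

The lemma applies to any Markov chain $X_0,\dots,X_n$ that starts from, and preserves, a uniform distribution. Use the $L^2$ norm of that distribution, and let $A_i$ be the operator that evolves densities:
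\[
(A_if)(x)=\Ex[f(X_{i-1})\mid X_i=x].
\]
For real $f_i$ of zero mean, $\psi_i(x)$ is the mean of $\sum_{l\le i}f_l(X_l)$ given $X_i=x$. Therefore
\begin{align*}
\Var\sum_if_i(X_i)&=\|f_0\|^2+\sum_{i\ge1}\bigl(\|f_i\|^2+2\langle f_i,A_i\psi_{i-1}\rangle\bigr)\\
&=\|\psi_0\|^2+\sum_{i\ge1}\bigl(\|\psi_i\|^2-\|A_i\psi_{i-1}\|^2\bigr)=V.
\end{align*}
Also $\Ex\prod_ig_i(X_i)$ is the mean of $g_nA_n\cdots g_1A_1g_0$, and multiplication by $g_i$ is a contraction. For $\lambda\le1/2$ we obtain the following rule:

\begin{quote}
Replacing any number of projection steps by $\lambda$-approximations changes the variance of a sum by a factor between $e^{-3\lambda}$ and $e^{3\lambda}$. It changes the mean of a product of functions bounded by one by at most $3\lambda$.
\end{quote}

\begin{pf*}{Proof of Theorem \ref{thm:main}.}
The generator has $O(N+P\log P)=O(N)$ bits. Item 2 is executed with index $j$ at most $T/2^j$ times, and $\sum_jm_j2^{-j}=O(1)$. With Lemma \ref{lem:cell} this proves (a). Each operation is a permutation controlled by bits that it does not alter, which proves (b) and the equality of means.

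We prove (c) and (d) for functions of the whole of $\omega$, with the ideal steps as reference. For $0\le j\le P$, let $\mathcal C_j$ be the following chain on $(\omega,R_0,\dots,R_j)$, started uniformly. It runs as the engine does, except that when $2^j$ divides $t$ the moves are replaced by a uniform redraw of $(R_0,\dots,R_j)$. We treat the update of $\omega$ and that of the generator as separate Markov steps, and make three kinds of comparison.

First, the engine differs from $\mathcal C_P$ only in item 3, which is a $\lambda_0$-approximation of the redraw.

Second, let $j\ge1$. In $\mathcal C_j$, between two redraws, $R_j$ is never modified and is read exactly once, at the time $t\equiv2^{j-1}\pmod{2^j}$. When read, it is uniform and independent of the history of the other variables. Thus $(\omega,R_0,\dots,R_{j-1})$ is itself a Markov chain, which at those times makes $m_{j-1}$ moves with fresh labels. It is $\mathcal C_{j-1}$ with some redraws replaced by $\lambda_{j-1}$-approximations.

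Third, in $\mathcal C_0$ the driving string is fresh at each step. So $\omega$ is a Markov chain, and by Lemma \ref{lem:cell} its steps are $(\eps/12)$-approximations of the ideal ones.

We apply the rule to each comparison. The parameters add up to at most
\[
\lambda_0+\sum_{j\ge0}\lambda_j+\frac{\eps}{12}\le\frac{\eps}{3},
\]
which gives (c) and (d). \qed
\end{pf*}

\subsection{Thermalization}

Let $t_*\ge2$ be any upper bound on the thermalization time of the Heat Bath chain of $\pi_w$, in this sense: from every initial configuration, the distribution $\rho$ after $t_*$ steps satisfies $\|\rho/\pi_w-1\|_{L^2(\pi_w)}\le1/4$.

\begin{thm}\label{thm:therm}
Let $p\le t_*$ and $0<\eta<1$. From any allowed initial state, the engine is within total variation distance $\eta$ of equilibrium after
\[
O\bigl(N+(t_*/p)\ln(N/\eta)\bigr)
\]
periods.
\end{thm}

\begin{pf}
We follow the decay of the $L^2$ norm, as in the spectral profile method \cite{gmt,kozma}. Let $W$ be the permutation performed in one period before item 3. Let $\Gamma$ be the average over $m_0$ fresh moves, and $\Pi$ the redraw of the whole generator. Over $i+1$ periods a density evolves by
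\[
(\Gamma^2W)^{i+1}=\Gamma(\Gamma W\Gamma)^i\,\Gamma W .
\]
For the initial density $\rho_0$, put $F_i=(\Gamma W\Gamma)^i\Gamma W\rho_0-1$. Then $\|F_i\|_1\le2$, and $\|F_0\|^2\le e^{O(N)}$ because the state has $O(N)$ bits. It suffices to reach $\|F_i\|\le\eta$.

Write $F=F_i$ and $g=\Pi F$, a function of $\omega$. Let $Q_t=\cdots\Pi_2\Pi_1$ be the product of $t$ ideal steps. If $X,X'$ are uniform and $(Af)(x)=\Ex[f(X)\mid X'=x]$, then for $f$ of zero mean
\[
\|f\|^2-\|Af\|^2=\min_h\Var\,[f(X)-h(X')].
\]
Comparisons of variances thus give comparisons of such differences. The rule above, applied to $\Gamma W\Gamma$ and $\Pi W\Pi$, and part (c) for functions of $\omega$, give respectively
\begin{align*}
\|F\|^2-\|F_{i+1}\|^2&\ge e^{-1}\bigl(\|F\|^2-\|\Pi Wg\|^2\bigr),\\
\|g\|^2-\|\Pi Wg\|^2&\ge e^{-1}\bigl(\|g\|^2-\|Q_pg\|^2\bigr).
\end{align*}
Since $\|g\|\le\|F\|$ and $e^2<8$,
\begin{equation}\label{eq:loss}
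\|F\|^2-\|F_{i+1}\|^2\ge\tfrac18\bigl(\|F\|^2-\|Q_pg\|^2\bigr).
\end{equation}

We next bound $\|Q_pg\|$. After an ideal step the registers are uniform given the spins. Expanding the zero-mean function $g$ in point masses and using the definition of $t_*$, we get
\[
\|Q_{t_*}g\|\le\tfrac14\|g\|_1\le\tfrac14\min(2,\|F\|).
\]
With $y=\ln\|F\|^2$ and $y_+=\max(y,0)$, this implies $\|Q_{t_*}g\|^2\le e^{-1-y_+}\|F\|^2$. The sequence
\[
\|Q_tg\|^2=\langle\Pi_1g,(\Pi_1\Pi_2\Pi_1)^{t-1}\Pi_1g\rangle,\qquad t\ge1,
\]
is log-convex, by the spectral theorem and H\"older's inequality. Interpolating between $t=1$ and $t=t_*$ gives
\[
\|Q_pg\|^2\le e^{-\alpha(1+y_+)}\|F\|^2,\qquad\alpha=\frac{p-1}{t_*-1}\ge\frac{p}{2t_*}.
\]

By (\ref{eq:loss}) and $1-e^{-z}\ge\frac12\min(1,z)$, each period lowers $y$ by at least $\frac1{16}\min\{1,\alpha(1+y_+)\}$. We start at $y\le O(N)$ and stop once $y\le2\ln\eta$. The periods in which the minimum equals $1$ number $O(N+\ln(1/\eta))$. Each other period with $y>0$ multiplies $1+y$ by at most $1-\alpha/16$, so there are $O(\alpha^{-1}\ln N)$ of them. Those with $y\le0$ number $O(1+\alpha^{-1}\ln(1/\eta))$. Adding the three counts proves the claim. \qed
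\end{pf}

\begin{cor}\label{cor:total}
Suppose that $t_*$ and $2T$ are at most $2^{N/\log_2N}$, and that $\ln(N/\eta)\le N$. From a fixed initial state, $O(N)$ random bits suffice for a whole simulation: a thermalization of $O(N+t_*\ln(N/\eta))$ steps, followed by $T$ steps whose law is within total variation distance $\eta$ of the equilibrium run of Theorem \ref{thm:main}.
\end{cor}

\begin{pf}
Start from any spins and zero registers. Take for $p$ the largest power of two not exceeding $\max\{2,t_*\ln(N/\eta)/N\}$. By Theorem \ref{thm:therm}, thermalization takes $O(N)$ periods, hence $O(N)$ bits and $O(Np)$ steps. Then keep $\omega$, and load a generator of period larger than $T$ with $O(N)$ fresh bits. The remaining steps read no random bits. \qed
\end{pf}

If no bound $t_*$ is known, one can thermalize with $p=2$, at $O(1)$ random bits per sweep of the whole lattice.

\subsection{Lower bounds}

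Corollary \ref{cor:total} is optimal up to a constant factor. Given its neighbors, a spin takes any particular value with probability at most $(1+e^{-2DE_{\max}})^{-1}$. Spins of one color are independent given the others, so
\[
\pi(s)\le2^{-cN},\qquad c=\tfrac12\log_2(1+e^{-2DE_{\max}}).
\]
A procedure that reads at most $B$ random bits has at most $2^B$ outputs. To produce even one configuration within total variation distance $1/2$ of $\pi$, it needs $B\ge cN-1$. For whole Heat Bath trajectories the same argument gives $B\ge cNT-1$. Some restriction on the observables, such as the sums and products of Theorem \ref{thm:main}, is therefore unavoidable.

Nor could part (c) be obtained by running MicSA longer between redraws. Suppose that the auxiliary variables are independent of the spins in equilibrium, with joint law $\pi(s)\rho(u)$, as demons are. A deterministic step that preserves this law on a finite set maps each state of its support to one of equal probability. It therefore conserves $I=\beta H-\ln\rho(u)$.

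For the average $\bar H$ of the energy over any deterministic stretch in equilibrium, it follows that $\mathrm{Cov}(\bar H,I)=\beta\,\Var H$. The Cauchy--Schwarz inequality gives
\begin{equation}
\Var\,\bar H\ge\frac{\beta^2(\Var H)^2}{\beta^2\,\Var H+\Var\ln\rho}.
\end{equation}
With a bounded number of independent finite demons per spin, $\Var\ln\rho=O(N)$. If the specific heat is bounded away from zero, a stretch of any length is then worth only $O(1)$ independent measurements of the energy. Our engine escapes this bound because all its allowed states have the same probability.

\subsection{Edwards--Anderson spin glass model}

The EA benchmark of \cite{ianus} has $D=3$, $L=32$, $\beta=0.878$ and $8\times10^9$ sweeps. At 32 bits per update it uses $8.4\times10^{15}$ pseudo-random bits per replica.

For a run of this length take $\eps=0.01$, $w=64$ and $P=34$. The formulas of Section 3 give $b=20$, $b_0=23$, $n_c=159$ and $m_j\le116$. The generator has fewer than $3.01\times10^6$ bits, and the link registers fewer than $2.65\times10^6$. Given equilibrated spins, we draw each link register by rejection, at an average cost below twice its width. The run then needs fewer than $8.4\times10^6$ random bits on average, which is about what IANUS consumes in eight sweeps.

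We have not optimized the constants. With these values a cell does arithmetic on words of up to 159 bits, so it is much larger than the 32-bit cell of IANUS. Its independence of precision is an asymptotic advantage only.

There is a much simpler cell when $e^{2\beta}=2^m$ for a positive integer $m$. This includes the temperatures $0.962$ and $0.721$ ($m=3,4$), both in the spin glass phase. No folding is needed. Each bond carries a word of $m$ bits, which is free if the bond is satisfied and zero otherwise. The uniform distribution then has spin marginal exactly $\pi$. A step has two parts.

\emph{Flip.} A site of the active color with $n$ satisfied bonds lists their words in a fixed order. If $n\le3$ it flips, and pads the list with zero words to length $6-n$. If $n>3$ it flips exactly when the last $2n-6$ words are zero, and drops them. After a flip the list is written to the newly satisfied bonds, and the other words are cleared. This map is an involution. For uniform words and $n>3$, the flip has probability $2^{-m(2n-6)}=e^{-\beta\Delta H}$, which is the Metropolis rule.

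\emph{Refresh.} Place the $3mN$ stored bits in a square array of side $\lceil\sqrt{3mN}\rceil$. Give each row $x$ and each column $y$ a driving vector, $a_x$ and $a'_y$ respectively, of $\kappa=\lceil\log_2(12/\eps)\rceil$ bits. If bit $(x,y)$ belongs to a satisfied bond, add $a_x\cdot a'_y$ to it modulo 2.

The refresh is a small-bias generator in the sense of \cite{naor}. For fixed spins, its average is diagonal in the basis of parity functions. A nonconstant parity is described by a nonzero binary matrix $C$, and has eigenvalue
\[
\Ex\,(-1)^{\sum_{x,y}C_{xy}\,a_x\cdot a'_y}=2^{-\kappa\,\mathrm{rank}\,C}\le\eps/12 .
\]
So the refresh is an $(\eps/12)$-approximation of a uniform redraw of the free words. With that redraw the spins would follow the checkerboard Metropolis algorithm exactly.

Using this fact in the third comparison of the proof, Theorem \ref{thm:main} holds for this cell, with $\pi$ in place of $\pi_w$ and Metropolis in place of HB. The cell needs no arithmetic on long words and no table of probabilities. The refresh costs $2\kappa+1$ gates per stored bit, and the register $R_0$ shrinks to $O(\sqrt N)$ bits.

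\subsection{Potts model}

The glassy Potts model has $q=4$ and $\mathcal E=\{0,\beta\}$. Its quenched permutations enter only through the bond energies, so the general engine applies unchanged.

The three-dimensional benchmark of \cite{ianus} has $L=16$, $\beta=2.4$ and $1.8\times10^{12}$ sweeps. At 32 bits per update this is more than $2\times10^{17}$ bits. With $\eps=0.01$, $w=64$ and $P=42$ we have $b_0=24$ and $n_c=166$. The generator has fewer than $4.5\times10^5$ bits, and the link registers fewer than $3.9\times10^5$. Given equilibrated spins, the run needs fewer than $1.3\times10^6$ random bits on average. Like those for the EA model, these figures are counts from the construction and not measurements.

\section{Conclusions}

We have constructed a hardwired engine for the spin models of \cite{ianus} that does not need a random number for each update. We have proved three things about it.

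\begin{itemize}
\item A complete equilibrium simulation, of almost exponential length, needs $O(N)$ random bits. A single equilibrium configuration already needs that many, up to a constant factor.

\item The work per update and the memory per spin are bounded independently of the lattice size, the run length and the precision, in the ranges stated.

\item Error bars and multi-time correlations match those of Heat Bath within any chosen tolerance, at every positive temperature and for every sample. Stationarity holds even if the bits read during the run are poor, provided they are independent of the state.
\end{itemize}

The comparison of correlations holds in equilibrium. It does not cover aging after a quench, which is the main use of MicSA, and we have not analyzed parallel tempering. Whether either cell improves the throughput of a real FPGA remains to be tested. The simple EA cell is the natural first candidate.

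\end{document}
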